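\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\bb}{\bar\beta}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Calculation of Universal Ising Amplitude Ratios\\
       to third and fourth order in $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In $D=4-\eps$ dimensions the Ising amplitude ratios of the correlation
length and of the susceptibility have been known to order $\eps^2$ and
$\eps^3$, respectively. We extend each expansion by one order and obtain
the new coefficients in closed form. Numerically,
\begin{align*}
 f_+/f_-&=2^{\nu}\,(1+0.20833\,\eps+0.01760\,\eps^2+0.05209\,\eps^3+\dots),\\
 C_+/C_-&=2^{\gamma}\,(1+0.5\,\eps+0.23148\,\eps^2+0.18159\,\eps^3
          -0.04413\,\eps^4+\dots).
\end{align*}
The first result follows from the three-loop gradient term of the
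effective action, which we derive for arbitrary $D$. The second rests on
the cancellation of the only four-loop constant that could contribute.
Extrapolation to $D=3$ gives $f_+/f_-=1.95(2)$ and $C_+/C_-=4.70(15)$.
\end{abstract}

\section{Introduction}

Renormalized perturbation theory predicts critical exponents as well as
universal ratios of critical amplitudes. The series for the ratios are
much shorter than those for the exponents, because they require finite
parts of massive graphs in the ordered phase.

Two basic examples are defined by the second-moment correlation length
and the susceptibility in zero field,
\begin{equation}
 \xi\sim f_\pm|t|^{-\nu},\qquad \chi\sim C_\pm|t|^{-\gamma},
 \qquad t\to\pm0,
\end{equation}
where $t$ is proportional to $T-T_c$. For the Ising class Gutsfeld,
K\"uster and M\"unster \cite{GKM} calculated $f_+/f_-$ and $C_+/C_-$ to
three loops at fixed $D=3$, continuing the two-loop work \cite{MH}. For
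$C_+/C_-$ there are also five-loop series in $D=3$ \cite{GZ97}. In
$D=4-\eps$ the longest series known to us are those of Br\'ezin,
Le~Guillou and Zinn-Justin for $f_+/f_-$, to order $\eps^2$ \cite{BLZ},
and the series for $C_+/C_-$ to order $\eps^3$, which follows from the
three-loop equation of state \cite{WZ,NA,GZ97}. See \cite{PV,H} for
surveys.

In this article the three-loop calculation is carried out in arbitrary
dimension, so that $D=3$ is a special case. Near four dimensions it gives
the $\eps^3$ term of $f_+/f_-$, eq.~(\ref{fres}). Together with the
four-loop renormalization group functions it also gives the $\eps^4$ term
of $C_+/C_-$, eq.~(\ref{Cres}).

The model is
\begin{equation}
 {\cal L}=\tfrac12(\partial\phi_0)^2+\tfrac12m_0^2\phi_0^2
          +\tfrac1{4!}g_0\phi_0^4 .
\end{equation}
We treat both phases at once by expanding around a background field.
Instead of the 34 tadpole-free propagator graphs of \cite{GKM}, only five
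vacuum graphs are needed beyond one loop. Conformal covariance reduces
their gradient expansion far enough to be done by hand.

Section 2 expresses the ratios through two scaling functions. These are
calculated in section 3, and section 4 contains estimates for $D=3$.

\section{Renormalized perturbation theory}

For slowly varying fields the effective action is
$\int d^Dr\,[V(\phi)+\frac12Z(\phi)(\partial\phi)^2+\dots]$. At the
minimum of $V$ one has
\begin{equation}
 \chi=1/V'',\qquad \xi^2=Z/V''.
\end{equation}
We write $\de=\eps/2$ and use minimal subtraction at unit renormalization
scale,
\begin{equation}
 \bar g_0:=\frac{\Gamma(1+\de)}{(4\pi)^{D/2}}\,g_0=Z_gg,\qquad
 m_0^2=Z_mt,\qquad \Phi_0:=g_0\phi_0^2=Z_gZ_\phi\Phi .
\end{equation}
To the order needed below,
\begin{gather}
 Z_g=1+\frac{3g}{2\de}+g^2\Big(\frac9{4\de^2}-\frac{17}{12\de}\Big),\qquad
 Z_m=1+\frac{g}{2\de}+g^2\Big(\frac1{2\de^2}-\frac5{24\de}\Big),\nonumber\\
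 Z_\phi=1-\frac{g^2}{24\de}-g^3\Big(\frac1{24\de^2}-\frac1{48\de}\Big).
 \label{Zs}
\end{gather}
Let $U(t,\Phi)$ be $g_0V/Z_g$ with the poles proportional to $t^2$
subtracted.

After the poles have cancelled, $g$ is set to its fixed point value. The
four-loop renormalization group functions \cite{KNSCL,Ka} then read, with
$\zeta_n=\zeta(n)$,
\begin{align}
 \eps&=3g-\tfrac{17}3g^2+(\tfrac{145}8+12\zeta_3)g^3
   -(\tfrac{3499}{48}+78\zeta_3-18\zeta_4+120\zeta_5)g^4,\nonumber\\
 \gamma_m&=g-\tfrac56g^2+\tfrac72g^3
   -(\tfrac{477}{32}+\tfrac32\zeta_3+3\zeta_4)g^4,\nonumber\\
 \eta&=\tfrac16g^2-\tfrac18g^3+\tfrac{65}{96}g^4,\nonumber\\
 \gamma_v&=\tfrac12g+\tfrac1{16}g^3+(\tfrac12\zeta_3-\tfrac{25}{24})g^4 .
 \label{RG}
\end{align}
Here $\gamma_v$ is twice the vacuum energy function $\beta_v$ of
\cite{Ka}. Inverting the first line gives
$g=\frac13\eps+\frac{17}{81}\eps^2
+(\frac{709}{17496}-\frac4{27}\zeta_3)\eps^3+\dots$. The exponents are
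$\nu=1/(2-\gamma_m)$ and
\begin{equation}
 \gamma=\nu(2-\eta),\qquad \alpha=\nu(\eps-2\gamma_m),\qquad
 \bb:=\tfrac12-\beta=\tfrac{\nu}2(\eps-\gamma_m-\eta).
\end{equation}
The renormalization group equation and dimensional analysis imply
\begin{equation}
 (2-\alpha)U=t\,\partial_tU+2\beta\,\Phi\,\partial_\Phi U-\nu\gamma_vt^2 .
 \label{Euler}
\end{equation}

We introduce parametric variables of Schofield type \cite{Sch},
\begin{equation}
 t=\tau(1-x/2),\qquad \Phi=\tau^{2\beta}x .
\end{equation}
Scaling then takes the form
\begin{equation}
 2\,\partial_\Phi U=\tau^\gamma h(x),\qquad Z=\tau^{-\nu\eta}z(x),
\end{equation}
and the magnetic field is $\phi\,\tau^\gamma h(x)$. It suffices to
calculate on the line $\tau=1$. There the tree-level mass $t+\Phi/2$
equals one and no logarithms occur. Put $w(x)=U(1-x/2,x)$. Since
$\partial_tU=h-2w'$ on this line, (\ref{Euler}) becomes
\begin{equation}
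 (1-\bb x)\,h=(2-\alpha)\,w+(2-x)\,w'+\nu\gamma_v(1-x/2)^2 .
 \label{hw}
\end{equation}

\subsection{Symmetric phase}

In zero field and for $t>0$ we have $x=0$ and $\tau=t$. Hence
\begin{equation}
 \chi^{-1}=h(0)\,t^\gamma,\qquad Z=z(0)\,t^{-\nu\eta}.
\end{equation}

\subsection{Phase of broken symmetry}

For $t<0$ the coexistence curve is at the zero $x_*=3+O(g)$ of $h$, and
$\tau=|t|/(x_*/2-1)$. At fixed $t$ one has
$\phi\,\partial x/\partial\phi=x(2-x)/(1-\bb x)$. Comparison of the two
phases at equal $|t|$ gives
\begin{align}
 \frac{C_+}{C_-}&=2^\gamma\,\frac{(x_*-2)^{1-\gamma}}{1-\bb x_*}\;
                  \frac{-x_*h'(x_*)}{h(0)},\label{Cform}\\
 \Big(\frac{f_+}{f_-}\Big)^2&=\frac{C_+}{C_-}
     \Big(\frac{x_*}2-1\Big)^{-\nu\eta}\frac{z(0)}{z(x_*)} .\label{fform}
\end{align}

\section{Perturbation series}

\subsection{Vacuum graphs}

Integrals are taken at unit mass, with
$\int=\int d^Dk/(\pi^{D/2}\Gamma(1+\de))$. We write $s=k^2$ and
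$G=1/(s+1)$. The one-loop integrals are $b=\int G^2=1/\de$ and
$J=\int G=-b/(1-\de)$. Let $\Pi(s)$ be the one-loop bubble, and put
\begin{equation}
 S_n=\int\Pi G^n,\qquad W_n=\int\Pi^2G^n .
\end{equation}

Graphs that fall apart at a quartic vertex are generated by a
self-consistent mass $M$ \cite{VC}. With $u=\bar g_0M^{-\eps}$ and
$y=\Phi_0/M^2$, the potential is the stationary value in $M^2$ of
\begin{equation}
 g_0V=\frac{m_0^2\Phi_0}2+\frac{\Phi_0^2}{24}
 -\frac12\Big(M^2-m_0^2-\frac{\Phi_0}2\Big)^2
 +M^4\Big[\frac{uJ}D+\sum c\,u^{L}y^{n_3/2}I\Big].
 \label{V}
\end{equation}
To three loops the sum runs over the graphs of table 1.

\begin{table}[ht]
\centering
\begin{tabular}{llccccc}
\hline
graph & shape & $L$ & $n_3$ & $n_4$ & $c$ & $I$\\ \hline
S & ring $G\Pi$     & 2 & 2 & 0 & $-1/12$ & $S_1$\\
B & ring $\Pi\Pi$   & 3 & 0 & 2 & $-1/48$ & $W_0$\\
W & ring $G\Pi\Pi$  & 3 & 2 & 1 & $1/8$   & $W_1$\\
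L & ring $G\Pi G\Pi$& 3 & 4 & 0 & $-1/16$ & $W_2$\\
T & tetrahedron     & 3 & 4 & 0 & $-1/24$ & $T$\\ \hline
\end{tabular}
\caption{Vacuum graphs with $L$ loops, $n_3$ cubic and $n_4$ quartic
vertices, weight $c$ and value $I$.}
\end{table}

The stationarity condition is
$M^2=m_0^2+\frac12\Phi_0+M^2(\frac12uJ+\frac14u^2yS_2)+O(u^3)$.
Differentiating it gives
\begin{equation}
 q:=\frac{d\ln M}{d\ln\phi_0}
 =\frac y2\,\frac{1+u^2S_2/2}{1+ub/2+\de u^2yS_2/2}+O(u^3).
 \label{q}
\end{equation}
The elimination of these graphs also works for position-dependent
fields. By stationarity, gradient corrections to $M$ do not affect the
terms with two derivatives.

\subsection{The gradient term}

We make all parameters of a graph position dependent, a device familiar
from the local renormalization group \cite{JO}. Let $M=e^{\sigma(r)}$, and
give vertex $i$ the coupling $e^{d_i\sigma(r)+\rho_i(r)}$. Here $d_i$ is
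the mass dimension of the coupling: $1+\de$ for a cubic vertex and $2\de$
for a quartic one.

The dimensionally regularized graph is invariant under conformal maps if
$e^\sigma$ has weight one and the $\rho_i$ have weight zero. It is linear
in each $e^{\rho_i}$. After partial integration its two-derivative part is
therefore $e^{(D-2)\sigma+\sum\rho_i}$ times a combination of
$(\partial\sigma)^2$, $\partial\sigma\cdot\partial\rho_i$ and
$\partial\rho_i\cdot\partial\rho_j$ with $i<j$. A special conformal
transformation shifts $\partial\sigma$ by a constant vector. The variation
is a total derivative only for the combination
\begin{equation}
 F\Big[(D-2)(\partial\sigma)^2+2\,\partial\sigma\cdot\sum_i\partial\rho_i\Big]
 -\sum_{i<j}X_{ij}\,\partial\rho_i\cdot\partial\rho_j .
 \label{conf}
\end{equation}
Thus the coefficient of $(\partial\sigma)^2$, which would require two mass
insertions, is fixed by a term with only one.

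In the physical background $\sigma$ and $\rho_i$ are functions of
$\phi_0$. The derivative $p_i=d\rho_i/d\ln\phi_0$ equals $1-(1+\de)q$ at a
cubic vertex and $-2\de q$ at a quartic one. Adding the one-loop term,
which follows from $\Pi'(0)=-\de b/6$, we find
\begin{equation}
 \frac Z{Z_\phi}=1+\frac{\de b\,uq^2}{3y}+\frac2y\sum c\,u^Ly^{n_3/2}
 \Big\{F\Big[(D-2)q^2+2q\sum_ip_i\Big]-\sum_{i<j}X_{ij}p_ip_j\Big\}.
 \label{Z}
\end{equation}

It remains to find $X_{ij}$ and $F$. Let $\av{\dots}$ denote the graph at
unit mass with an insertion. Let $r_{ij}$ be the separation of two
vertices and $a_l$ the Schwinger parameter of line $l$. The term bilinear
in $\rho_i$ and $\rho_j$ gives
\begin{equation}
 X_{ij}=\av{r_{ij}^2}/(2D).
\end{equation}
The term bilinear in $\sigma$ and $\rho_j$ gives, for any vertex $j$,
\[
 4DF=\Big\langle 2\sum_l\int_0^{a_l}\!da\,\big(r_l(a)-r_j\big)^2
      -\sum_id_i\,r_{ij}^2\Big\rangle ,
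\]
where $r_l(a)$ is the Brownian path along line $l$. For a line from $i$ to
$i'$ the path average of the integral is
$\frac12a_l(r_{ij}^2+r_{i'j}^2)-\frac16a_lr_{ii'}^2+\frac D3a_l^2$.
Partial integration in $a_l$ allows the replacement
\begin{equation}
 r_{ii'}^2\,a_l^n\;\to\;4a_l^{n+2}-4(n+\de)\,a_l^{n+1}.
 \label{r2}
\end{equation}
With $A_i$ the sum of the $a_l$ at vertex $i$, this yields
\begin{equation}
 4DF=\Big\langle\sum_i(A_i-d_i)\,r_{ij}^2
     +\sum_l\big(4a_l^2-\tfrac43a_l^3\big)\Big\rangle .
 \label{F}
\end{equation}

For the four ring graphs (\ref{F}) simplifies. Let $\theta_m$ be
$\theta=s\,d/ds$ acting on the $m$-th link, which is $G$ or $\Pi$. By
dimensional analysis the sum of the Schwinger parameters of a link acts as
$\theta+1$ on $G$ and as $\theta+\de$ on $\Pi$. So $A_i-d_i$ acts as the
sum of the two $\theta_m$ adjacent to $i$. The factor $r_{ij}^2$ acts as
$4s^{-1}\theta_P\theta_Q$, where $P$ and $Q$ are the two arcs from $i$ to
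$j$. The sum over $i$ in (\ref{F}) is then
\[
 \frac4{3s}\Big[\Big(\sum_m\theta_m\Big)^3-\sum_m\theta_m^3\Big].
\]
Under the integral the first term equals $\frac43(1-\de)^2\,d/ds$. Hence
$4DF$ is obtained by replacing one link $f$ at a time by
\[
 \tilde f=\sum_{l\in f}\big(4a_l^2-\tfrac43a_l^3\big)f
          +\tfrac43\big[(1-\de)^2-(1+\theta)^2\big]f' .
\]
The bubble with insertion $a_1^ma_2^n$ is
\[
 \Pi_{mn}=b\,\frac{\Gamma(\de+m+n)}{\Gamma(\de)}\int_0^1\!d\kappa\,
 \frac{\kappa^m(1-\kappa)^n}{[1+\kappa(1-\kappa)s]^{\de+m+n}} .
\]
Substitution shows that $\tilde f=\frac23D\de\sum_{l\in f}a_lf$ for
$f=G$. For $f=\Pi$ there is the additional term $\frac13(D-1)r^2\Pi$,
with $r^2=-\partial_k^2$. Therefore
\begin{equation}
 F=\frac\de6\Big\langle\sum_la_l\Big\rangle+\frac{D-1}6\sum_{\Pi}X_\Pi
 \qquad\text{(ring graphs)}.
 \label{Fring}
\end{equation}
The last sum runs over the $\Pi$ links, and $X_\Pi$ refers to the two ends
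of the link. For a graph with $N$ lines, $\av{\sum a_l}=(N-LD/2)\,I$.

Define
\[
 E_n=\int s\,\Pi\Pi'G^n,\qquad Y_n=\int s\,\Pi'^2G^n,\qquad
 R_n=\int\Pi_{10}^2\,G^n .
\]
The formula $2DX_{ij}=\int4sP'Q'$ and (\ref{r2}) give
\begin{align}
 \text{S:}\quad&2DX=8S_3-4\de S_2, \qquad\qquad
 \text{B:}\quad 2DX=4Y_0,\nonumber\\
 \text{W:}\quad&2DX_G=-8E_2,\qquad 2DX_\Pi=4Y_1-4E_2,\label{Xring}\\
 \text{L:}\quad&2DX_\Pi=4Y_2-8E_3,\qquad
   2D\textstyle\sum_{i<j}X_{ij}=16(Y_2-3E_3+W_3-W_4).\nonumber
\end{align}
In W, $X_G$ belongs to the two cubic vertices and $X_\Pi$ to each of the
two cubic-quartic pairs.

For the tetrahedron let $t_{mn}=\av{a_1^ma_{\bar1}^n}=t_{nm}$, where
$\bar l$ is the line opposite to $l$. We average (\ref{F}) over $j$ and use
(\ref{r2}). All six $X_{ij}$ are equal, and
\begin{align}
 2DX&=4t_{20}-4\de t_{10},\nonumber\\
 4DF&=3D(\de-1)X+(18-6\de)t_{20}+6\de t_{11}-6t_{21}-2t_{30}.
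 \label{XT}
\end{align}

\subsection{Reduction of the integrals}

The reduction uses integration by parts \cite{CT}; a general algorithm for
these topologies is given in \cite{PV00}. The bubble satisfies
\[
 s(s+4)\Pi'+(2+\de s)\Pi=2b,\qquad
 2\Pi_{10}=(\theta+\de)\Pi,\qquad \Pi_{11}=-2\Pi_{10}' .
\]
We multiply these equations and their derivatives by powers of $G$ and by
$\Pi$, $\Pi'$ or $\Pi_{10}$. Then we integrate, using
$\int\theta f=-\frac D2\int f$ and $sG=1-G$. This gives
\begin{align}
 3S_2&=(2\de-1)S_1,\qquad 3S_3=(2+\de)S_2-b^2,\nonumber\\
 3nW_{n+1}&=(2n-1+\de)W_n+(n-3+3\de)W_{n-1}-4bS_n,\nonumber\\
 2E_n&=(n-2+\de)W_n-nW_{n+1},\nonumber\\
 8\de R_0&=b^3-\tfrac14(1-2\de)(1-3\de)(2-3\de)W_0,\nonumber\\
 Y_0&=\tfrac14(1-2\de)(2-3\de)W_0-3R_0,\label{rec}\\
 4R_n&=\de^2W_n+2\de E_n+Y_{n-1}-Y_n,\nonumber\\
 3Y_n&=2Y_{n-1}+Y_{n-2}+2b\,[nS_{n+1}-(n-2+\de)S_n]
        +(2-\de)E_n+\de E_{n-1},\nonumber\\
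 3R_2&=3\de R_0-(1-\de)R_1-2\de bS_2 .\nonumber
\end{align}
The sixth line with $n=0$ supplies $Y_{-1}$, which starts the recursion
for $Y_1$ and $Y_2$.

In the tetrahedron let the lines $1,2,3$ form a triangle. We solve its
three triangle identities for $a_1$. For $f=a_1^ma_{\bar1}^n$ the result
is
\[
 4\av{a_1f}=(2\de+4m)\av{f}
   +2\av{a_2\,(3P_1+P_{\bar1}-P_3-3P_{\bar3})f}.
\]
Here $P_l=k_l^2+1$ acts as $\partial/\partial a_l$ if $f$ depends on
$a_l$. Otherwise it contracts line $l$, which turns T into W. The cases
with $m+n\le2$ give
\begin{align}
 2t_{10}&=\de T,& 4t'&=(1+3\de)t_{10}-t_{20}-t_{11},\nonumber\\
 4t_{20}&=(10+2\de)t_{10}+2K-6R_1,&
 4t_{21}&=(4+2\de)t_{11}+8t'-8v,\label{tet}\\
 4t_{11}&=(2+2\de)t_{10}+6K-2R_1,&
 3t_{30}&=t_{21}+(6+\de)t_{20}+8t'-4v'.\nonumber
\end{align}
Here $t'=\av{a_1a_2}$, and its equation is dimensional analysis. The
remaining quantities are reduced in the same way as (\ref{rec}):
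\begin{align}
 K&=\int\big(G^2\Pi_{10}-G\Pi_{11}\big)\Pi
   =\de(W_2-\de W_1-E_1)+Y_1+2R_1,\nonumber\\
 v&=\int G\,\Pi_{11}\Pi_{10}
   =\tfrac14\big[b^3-3(1-\de)R_0\big]-(1-\de)R_1-R_2,\label{Kv}\\
 v'&=\int G\,\Pi_{20}\Pi_{10}=\tfrac12\big[(1+3\de)R_1-R_2\big]-v .\nonumber
\end{align}
Equations (\ref{V})--(\ref{Kv}) express $V$ and $Z$ to three loops, for
arbitrary $D$, through $b$, $S_2$, $W_0$, $W_1$ and $T$.

The expansions of these master integrals are known \cite{DT,Br,SV}:
\begin{align}
 S_2&=\frac1{1-\de}\Big(\frac1{2\de^2}-\la-\la_1\de+\dots\Big),\qquad
 T=\frac{2\zeta_3}\de+D_6+\dots,\nonumber\\
 W_0&=\frac2{\de^3}+\frac{23}{3\de^2}+\frac{35}{2\de}+\frac{275}{12}
      +\Big(\frac{112}3\zeta_3-\frac{189}8\Big)\de+\dots,\\
 W_1&=-\frac1{\de^3}-\frac{17}{3\de^2}+\frac{18\la-67}{3\de}
      -\frac{229}3+6\zeta_3+30\la+6\la_1+\dots\nonumber
\end{align}
With ${\rm Ls}_n(\varphi)=-\int_0^\varphi d\psi\,\ln^{n-1}(2\sin\frac\psi2)$
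the constants are
\begin{align}
 \la&=\sqrt3\,{\rm Ls}_2(\tfrac{2\pi}3)=1.1719536,\nonumber\\
 \la_1&=\sqrt3\,{\rm Ls}_3(\tfrac{2\pi}3)+\frac{\pi^3}{6\sqrt3}-\la\ln3
       =-2.0187881,\\
 D_6&=6\zeta_3-17\zeta_4-4\zeta_2\ln^22+\tfrac23\ln^42
      +16\,{\rm Li}_4(\tfrac12)-3\la^2=-10.0352785 .\nonumber
\end{align}
The tetrahedron moments are finite at $\de=0$. There
$R_1=\frac{13}9\zeta_3$, $K=\frac{37}9\zeta_3-4\la$, and
\begin{gather*}
 t_{20}=\tfrac{43}{18}\zeta_3-2\la,\qquad
 t_{11}=\tfrac{107}{18}\zeta_3-6\la,\\
 t_{21}=\tfrac{19}{27}\zeta_3-\tfrac23\la,\qquad
 t_{30}=\tfrac23\la-\tfrac19\zeta_3 .
\end{gather*}
Table 2 lists the other integrals and the resulting $X$ and $F$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccl}
\hline
 & $\de^{-2}$ & $\de^{-1}$ & $\de^0$\\ \hline
$W_2-1/(3\de^3)$ & $\frac23$ & $\frac23-2\la$ & $-\frac23+2\zeta_3-2\la_1$\\
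$W_3$ & $\frac12$ & $1-\frac43\la$ & $1-\frac53\la-\frac43\la_1$\\
$W_4$ & $\frac16$ & $\frac{11}{18}-\frac49\la$
      & $\frac23-\frac{35}{27}\la-\frac49\la_1$\\
$Y_0$ & $-\frac23$ & $-\frac83$ & $-\frac{26}3+7\zeta_3$\\
$Y_1$ & 0 & $\frac13$ & $\frac53+\frac{11}9\zeta_3-4\la$\\
$Y_2$ & 0 & 0 & $1+\frac{85}{27}\zeta_3-4\la$\\ \hline
S: $X/\de$ & $\frac14$ & $\frac38-\frac23\la$
      & $\frac7{16}-\frac56\la-\frac23\la_1$\\
S: $F/\de$ & $\frac38$ & $\frac{17}{48}-\frac13\la$
      & $\frac{11}{32}-\frac{25}{36}\la-\frac13\la_1$\\
B: $X$ & $-\frac13$ & $-\frac32$ & $-\frac{61}{12}+\frac72\zeta_3$\\
B: $F$ & $-1$ & $-\frac{17}6$ & $-\frac{73}{12}+\frac72\zeta_3$\\
W: $X_G$ & $\frac13$ & $\frac56-\frac43\la$
      & $\frac{13}{12}-\frac43\la-\frac43\la_1$\\
W: $X_\Pi$ & $\frac16$ & $\frac7{12}-\frac23\la$
      & $\frac{35}{24}+\frac{11}{18}\zeta_3-\frac83\la-\frac23\la_1$\\
W: $F$ & $\frac13$ & $\frac{11}{12}-\frac23\la$
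      & $\frac{47}{24}+\frac{11}{18}\zeta_3-\frac{29}9\la-\frac23\la_1$\\
L: $\sum X_{ij}$ & $\frac23$ & $\frac{19}9-\frac{16}9\la$
      & $\frac{67}{18}+\frac{170}{27}\zeta_3-\frac{332}{27}\la-\frac{16}9\la_1$\\
L: $F$ & 0 & $\frac13$ & $\frac{29}{36}+\frac{85}{54}\zeta_3-\frac{22}9\la$\\
T: $\sum X_{ij}$ & 0 & 0 & $\frac{43}6\zeta_3-6\la$\\
T: $F$ & 0 & 0 & $\frac{37}{24}\zeta_3-\frac43\la$\\ \hline
\end{tabular}
\caption{Laurent coefficients near four dimensions.}
\end{table}

\subsection{The susceptibility ratio}

On the line $\tau=1$ the self-consistent mass is
\begin{align}
 M^2=1&+g\Big[\frac x{2\de}-\frac1{2(1-\de)}\Big]\label{M}\\
 &+g^2\Big[-\frac1{4\de^2}-\frac{17}{24\de}-\frac12
   +x\Big(\frac3{4\de^2}-\frac1{2\de}+\frac18-\frac\la4\Big)+O(\de)\Big]
   +O(g^3).\nonumber
\end{align}

An $L$-loop vacuum graph has at most $2L-2$ cubic vertices, so it has
degree at most $L-1$ in $x$. A counterterm insertion adds at most one power
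of $x$ per power of $g$, and counterterms without loops are pure poles.
Consequently
\[
 w=w_0+w_1x+w_2x^2+w_3x^3+O(g^5),\qquad w_3=O(g^4).
\]
Counting $\de$ as $O(g)$, the finite part of (\ref{V}) is
\begin{align}
 w_0&=-g\big(\tfrac38+\tfrac7{16}\de\big)+\tfrac18g^2+O(g^3),\nonumber\\
 w_1&=\tfrac12+g^2\big[\tfrac58-\tfrac14\la
      +\de\big(\tfrac{13}8-\tfrac34\la-\tfrac14\la_1\big)\big]
      +g^3\big(\tfrac34\zeta_3+\tfrac{13}8\la-\tfrac{197}{48}\big)+O(g^4),
      \nonumber\\
 w_2&=-\tfrac5{24}+g^3\big(\tfrac5{48}-\tfrac18\la-\tfrac18\zeta_3
      -\tfrac1{24}D_6\big)+O(g^4).
\end{align}
For $\de=0$ the three-loop potential and its renormalization group
improvement are found in \cite{CC}.

Comparing powers of $x$ in (\ref{hw}) shows that $h=\sum h_nx^n$ is cubic
up to $O(g^5)$, with
\begin{align}
 h_0&=(2-\alpha)w_0+2w_1+\nu\gamma_v,&
 h_1&=\bb h_0+(1-\alpha)w_1+4w_2-\nu\gamma_v,\nonumber\\
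 h_2&=\hat h_2+6w_3,& h_3&=\bb\hat h_2-w_3+O(g^5),\label{hn}
\end{align}
where $\hat h_2=\bb h_1-\alpha w_2+\frac14\nu\gamma_v$. Both $\bb$ and
$\alpha$ are $O(g)$, so three-loop input determines $\hat h_2$ through
$g^4$. Using (\ref{RG}) and $\de=\frac32g+\dots$, we get
\begin{align}
 h_0&=1-\tfrac12g+\tfrac12(1-\la)g^2+O(g^3),\nonumber\\
 h_1&=-\tfrac13+\big(\tfrac18-\tfrac14\la\big)g^2
   +\big(\tfrac14\zeta_3-\tfrac1{16}-\tfrac18\la-\tfrac38\la_1
   -\tfrac16D_6\big)g^3+O(g^4),\nonumber\\
 \hat h_2/\nu&=\big(\tfrac12\zeta_3-\tfrac14\la\big)g^3\label{hval}\\
 &\quad+\big(\tfrac1{16}-\tfrac{19}8\zeta_3+\tfrac32\zeta_4-5\zeta_5
   +\tfrac58\la-\tfrac38\la_1-\tfrac18D_6\big)g^4+O(g^5).\nonumber
\end{align}
The zero of $h$ is
\begin{equation}
 x_*=3-\tfrac32g+\big(\tfrac{21}8-\tfrac{15}4\la\big)g^2+\dots
    =3-\tfrac12\eps-\big(\tfrac5{216}+\tfrac5{12}\la\big)\eps^2+\dots
 \label{xs}
\end{equation}

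Because $h(x_*)=0$, the last factor of (\ref{Cform}) equals
$1-(h_2x_*^2+2h_3x_*^3)/h_0$. By (\ref{hn}) the unknown four-loop
constant $w_3$ enters it with the coefficient $2x_*^2(x_*-3)/h_0$, which is
$O(g)$. \emph{Hence $w_3$ does not contribute at order $g^4$}, and
\begin{equation}
 \frac{-x_*h'(x_*)}{h(0)}=1-9\big(1+\tfrac52g\big)\hat h_2+O(g^5).
\end{equation}

The other factor of (\ref{Cform}) is expanded around $x_*=3$. Its
logarithm has the derivatives
\[
 \frac{\bb}{1-3\bb}-(\gamma-1)=\big(3\zeta_3-\tfrac38\big)g^3+O(g^4),
 \qquad \tfrac12g+O(g^3),\qquad -g+O(g^2)
\]
of first, second and third order, and all higher ones are $O(g)$. So
(\ref{xs}) is accurate enough, and
\begin{equation}
 \frac{(x_*-2)^{1-\gamma}}{1-\bb x_*}=\frac2{6\beta-1}
 \Big[1+\tfrac9{16}g^3
 +\big(\tfrac{45}{16}\la-\tfrac92\zeta_3-\tfrac{27}{32}\big)g^4+O(g^5)\Big].
\end{equation}
Multiplying the two factors and converting to $\eps$ gives the first
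result,
\begin{equation}
\boxed{\begin{aligned}
 \frac{C_+}{C_-}=\frac{2^{\gamma+1}}{6\beta-1}\Big[1
 &+\frac{1+2\la-4\zeta_3}{48}\,\eps^3\\
 &+\frac{11+52\la+9\la_1-71\zeta_3-36\zeta_4+120\zeta_5+3D_6}{432}\,\eps^4
  +O(\eps^5)\Big].
\end{aligned}}
\label{Cres}
\end{equation}
The bracket is $1-0.030507\,\eps^3+0.055066\,\eps^4$.

\subsection{The correlation length ratio}

We insert table 2 and eqs.~(\ref{Zs}), (\ref{q}) and (\ref{M}) into
(\ref{Z}). All poles cancel, and
\begin{equation}
 z(x)=1+\tfrac1{12}gx+g^2(z_2+\de\tilde z_2)+g^3z_3+O(g^4),
\end{equation}
with
\begin{align}
 z_2&=\tfrac1{16}-\tfrac19\la+\big(\tfrac29\la-\tfrac{13}{72}\big)x
     +\big(\tfrac{17}{144}-\tfrac1{18}\la\big)x^2,\nonumber\\
 \tilde z_2&=\tfrac7{96}-\tfrac5{36}\la-\tfrac19\la_1
     +\big(\tfrac{13}{27}\la+\tfrac29\la_1-\tfrac16\big)x
     +\big(\tfrac{17}{96}-\tfrac{25}{108}\la-\tfrac1{18}\la_1\big)x^2,
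     \nonumber\\
 z_3&=-\tfrac1{96}-\tfrac1{12}\la
     +\big(\tfrac{517}{576}+\tfrac{1397}{864}\zeta_3-\tfrac{31}{12}\la\big)x
     +\big(\tfrac{505}{144}\la-\tfrac{1193}{432}\zeta_3-\tfrac{31}{32}\big)x^2
     \nonumber\\
 &\quad+\big(\tfrac{19}{96}+\tfrac{1441}{1728}\zeta_3-\tfrac{23}{24}\la\big)x^3 .
\end{align}
With (\ref{xs}) it follows that, up to $O(\eps^4)$,
\begin{equation}
 \ln\frac{z(x_*)}{z(0)}=\frac\eps{12}
 +\Big(\frac{241}{2592}+\frac\la{54}\Big)\eps^2
 +\Big(\frac{9989}{139968}+\frac{871\zeta_3}{15552}-\frac{551\la}{5832}
 +\frac{\la_1}{108}\Big)\eps^3 .
\end{equation}
To the same order the other factors of (\ref{fform}) are
$(x_*/2-1)^{-\nu\eta}=2^{\nu\eta}(1+\eps^3/216)$ and, from (\ref{Cres}),
\[
 \ln\frac{C_+}{2^\gamma C_-}=\frac\eps2+\frac{23}{216}\eps^2
 +\Big(\frac{295}{11664}+\frac{\zeta_3}{36}+\frac\la{24}\Big)\eps^3 .
\]
Since $\gamma+\nu\eta=2\nu$, the second result is
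\begin{equation}
\boxed{\begin{aligned}
 \frac{f_+}{f_-}=2^\nu\Big[1&+\frac5{24}\eps
 +\Big(\frac{295}{10368}-\frac\la{108}\Big)\eps^2\\
 &+\Big(\frac{1543\la}{23328}-\frac{\la_1}{216}-\frac{439\zeta_3}{31104}
 -\frac{39883}{2239488}\Big)\eps^3+O(\eps^4)\Big].
\end{aligned}}
\label{fres}
\end{equation}

\subsection{Checks}

\begin{enumerate}
\item The double and simple poles of $z$ cancel separately for each power
of $x$. This tests the graphs S, B, W and L.

\item The terms of (\ref{fres}) through $\eps^2$ are those of \cite{BLZ}.
The $\eps^3$ term of (\ref{Cres}) agrees with eq.~(4.22a) of \cite{GZ97}.

\item In $D=3$, with a factor $1/(8\pi)$ removed per loop, one has
$W_1=32a+\frac{32}3\ln\frac43$, $W_2=16a$ and $T=C^{Tet}$, in the notation
of \cite{GKM}. We have followed these three constants through
(\ref{V})--(\ref{Kv}) at $\de=\frac12$. Their contribution to the
three-loop coefficient of $V''/Z$ on the coexistence curve is
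\[
 \frac{21535}{2592}\ln\frac43-\frac{1723}{48}\,a-\frac{3345}{1024}\,C^{Tet},
\]
exactly as in the series for $m_{R-}^2$ in \cite{GKM}. This also tests
the tetrahedron, which the first check does not.

\item In $D=1$ the integrals are elementary. Summing over time orderings
in the tetrahedron gives $2DX=\frac{49}{108}T$, and
(\ref{XT})--(\ref{Kv}) give the same value.

\item The coefficient $h_1$ in (\ref{hval}) also follows by
differentiating (\ref{V}) directly, without (\ref{hw}). The term
$-\frac52\zeta_5g^4$ in $h_2$ agrees with the four-loop wheel graph,
which has weight $\frac18$ and pole $5\zeta_5/\de$.
\end{enumerate}

\section{Numerical results}

After expanding the exponents as well, the two series are
\begin{align}
 \ln(f_+/f_-)&=\tfrac12\ln2+0.26610\,\eps+0.02585\,\eps^2
               +0.03824\,\eps^3,\nonumber\\
 \ln(C_+/C_-)&=\ln2+0.61552\,\eps+0.15997\,\eps^2+0.07357\,\eps^3
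               -0.01995\,\eps^4 .
\end{align}
They are expected to be asymptotic only, and what follows is an
extrapolation rather than a derivation.

We use the idea of constraining the expansion in $D=2$ \cite{LZ}, where
$f_+/f_-=3.162495$ and $C_+/C_-=37.69365$ \cite{PV}. Each logarithm is
truncated at order $\eps^n$. A term proportional to $\eps^{n+1}$ is then
added to reproduce the value at $\eps=2$. Table 3 shows the outcome at
$\eps=1$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc}
\hline
 & \multicolumn{2}{c|}{$f_+/f_-$} & \multicolumn{2}{c}{$C_+/C_-$}\\
$n$ & truncated & constrained & truncated & constrained\\ \hline
1 & 1.845 & 1.975 & 3.70 & 5.67\\
2 & 1.894 & 1.934 & 4.34 & 4.96\\
3 & 1.967 & 1.951 & 4.67 & 4.82\\
4 &       &       & 4.58 & 4.70\\ \hline
\end{tabular}
\caption{Estimates for $D=3$. The last row for each ratio uses the new
coefficient.}
\end{table}

Alternatively the factors $2^\nu$ and $2^\gamma$ can be taken out first
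and evaluated with the exact exponents in $D=2$ and with $\nu=0.62997$,
$\gamma=1.23708$ in $D=3$ \cite{KPSV}. The same procedure then gives
1.955 and 4.55. As the uncertainty we take the larger of this shift and
the change from the previous order:
\begin{equation}
 \frac{f_+}{f_-}=1.95(2),\qquad \frac{C_+}{C_-}=4.70(15).
 \label{num}
\end{equation}
These uncertainties are indicative and are not bounds.

\section{Conclusion}

Equations (\ref{fres}) and (\ref{Cres}) extend the $\eps$-expansions of
both ratios by one order beyond \cite{BLZ} and \cite{WZ,NA}. The
underlying three-loop expressions hold in any dimension and generalize
the calculation of \cite{GKM}. They also reduce the equation of state at
order $\eps^4$ to the single number $w_3$, which we have not evaluated.

In $D=3$ the Monte Carlo values are $f_+/f_-=1.939(5)$ and
$C_+/C_-=4.713(7)$ \cite{H}. High-temperature series give 1.956(7) and
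4.76(2) \cite{CPRV}. Earlier field-theoretic estimates of $C_+/C_-$ are
4.72(17) \cite{GKM}, and 4.73(16) and 4.79(10) \cite{GZ98}. The
fixed-dimension result $f_+/f_-=2.013(28)$ of \cite{GKM} lies 2.6 times
its error above the Monte Carlo value. The estimate (\ref{num}), obtained
at the same loop order, shows no such deviation. The advance made here is
in the exact expansion coefficients: as numbers for $D=3$, the estimates
(\ref{num}) remain less precise than the lattice results.

\end{document}
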